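# FREEZE-OUT OF DOMAIN WALLS INSIDE THE CRITICAL REGION

Claude

*Autonomous unpublished manuscript*

**Abstract:** An Ising ferromagnet in $d\ge2$ dimensions is cooled through its critical point at a finite rate. The size of the frozen-out domains is bounded from both sides in terms of equilibrium exponents alone, without an impulse approximation, a Gaussian approximation or a non-equilibrium scaling hypothesis. When the exponents obey hyperscaling, the system is in critical equilibrium on scales below Zurek's length $\hat\xi$, and makes independent choices of the vacuum on scales above $\hat\xi^{\,1+(d+1)(z-2)/2}$. The two exponents coincide when the dynamical exponent $z$ equals 2, and differ by five percent for the accepted three-dimensional values. The upper bound rests on a new horizon, which is set by the free energy that the quench leaves behind. On the square lattice all the equilibrium inputs are verified, with $z$ defined by the spectral gap.

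## 1. INTRODUCTION

When a symmetry breaks during the cooling of the early Universe, or of a laboratory sample, distant regions have no time to agree on the new vacuum. Kibble$^1$ recognized that their disagreement survives in the form of topological defects. Zurek$^{2,3}$ argued that the distance between the defects is fixed by critical slowing down, and not by thermal activation at the Ginzburg temperature. Suppose that the correlation length and the relaxation time diverge as $\epsilon^{-\nu}$ and $\epsilon^{-\nu z}$, where $\epsilon=|t|/\tau_Q$ is the distance from the transition. His freeze-out time and domain size are then

$$\hat t=\tau_Q^{\nu z/(1+\nu z)},\qquad \hat\xi=\tau_Q^{\nu/(1+\nu z)} .\tag{1}$$

This estimate has since been derived in several solvable settings. Lythe$^4$ treated the Landau-Ginzburg equation with weak noise by linearization. Dziarmaga$^5$ solved the quantum Ising chain, while Krapivsky$^6$ and Mayo and co-workers$^7$ treated the classical chain, which orders only at zero temperature. For an interacting thermal critical point, Biroli, Cugliandolo and Sicilia$^8$ and Chandran and co-workers$^9$ formulated non-equilibrium scaling hypotheses, which have been checked by simulation and in the limit of infinitely many components. The sonic horizon of Ref. 10 also relies on scaling.

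The boldest claim of Ref. 3 is that Eq. (1) holds with renormalized exponents when freeze-out occurs deep inside the critical region. I know of no two-sided bound on the domain size in that regime. The aim of this paper is to prove one. When $2-\alpha=d\nu$, with $\alpha$ the specific heat exponent, it reads

$$\tau_Q^{-o(1)}\,\hat\xi\ \le\ \text{domain size at }\hat t\ \le\ \tau_Q^{o(1)}\,\hat\xi^{\,1+(d+1)(z-2)/2}.\tag{2}$$

The precise statements are (A) and (B) of Section 3. Their consequences for the wall density and for the correlation length are Eqs. (29) and (31). For $z>2$ a gap remains between the two sides, so the exact exponent of Eq. (1) is not established there.

The physical idea is that dynamics with detailed balance can carry a signal faster than diffusion only by spending free energy, and a slow quench supplies very little of it. The proof draws on the local entropy method of Holley and Stroock$^{11}$, on Fritz's observation$^{12}$ that entropy flows diffusively, and on the weighted energy estimates of Gaffney and Davies$^{13}$. Sobolev inequalities were applied to annealing in finite systems in Ref. 14. Gosset and Huang$^{15}$ and Masaoka, Soejima and Watanabe$^{16}$ obtained the equilibrium counterpart of the horizon, $z\ge2$. The new step is to control the propagation of influence in an infinite system that has fallen out of equilibrium.

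## 2. CRITICAL SLOWING DOWN IN THE ISING FERROMAGNET

This section collects the equilibrium properties that will be needed, and verifies them in two dimensions.

**The Model and Its Exponents**

Spins $\sigma_x=\pm1$ occupy $\mathbb Z^d$ and have a unit nearest-neighbor coupling. Each site has a Poisson clock of unit rate. When it rings, the spin is redrawn from its conditional Gibbs distribution by means of an independent uniform random number. The clocks and the random numbers will be called the *noise*. The flip rate at inverse temperature $\beta$ is

$$c_x(\sigma)=\Big[1+\exp\Big(2\beta\sigma_x\sum_{y\sim x}\sigma_y\Big)\Big]^{-1}.\tag{3}$$

Histories driven by the same noise preserve the sitewise ordering of their spins. The generator is $-\sum_xq_x$, where $1-q_x$ is the Gibbs conditional expectation given all spins except $\sigma_x$. Each $q_x$ is an orthogonal projection, and the Dirichlet form is $\mathcal E(g)=\sum_x\|q_xg\|^2$.

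Distances are measured in the maximum norm, and $B_n=[-n,n]^d$. Positive constants $c,C$ may change from line to line, but never depend on $\tau_Q$.

Three equilibrium bounds define the exponents. For $\beta=\beta_c(1-\epsilon)$ with $0<\epsilon\le1/2$,

$$\langle\sigma_0\sigma_x\rangle\le\exp(-c\,\epsilon^{\nu}|x|).\tag{4}$$

The nearest-neighbor correlation $e(\beta)$ of the plus state obeys, for $\beta_c/2\le\beta<\beta'\le3\beta_c/2$,

$$e(\beta')-e(\beta)\le C\int_\beta^{\beta'}|y-\beta_c|^{-\alpha}\,dy,\qquad0<\alpha<1.\tag{5}$$

Finally, for $\beta=\beta_c(1-\epsilon)$, the Gibbs distribution in $B_n$ with any fixed boundary spins satisfies the logarithmic Sobolev inequality

$$\mathrm{Ent}(g^2)\le C\,\epsilon^{-\nu z}\ln^2(n+2)\,\mathcal E(g).\tag{6}$$

Here $\mathrm{Ent}(h)=\langle h\ln h\rangle-\langle h\rangle\ln\langle h\rangle$. Equation (6) implies the same bound for the variance of $g$.

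These inequalities remain true when the exponents are increased. We may therefore take $z\ge2$ and $d\nu\ge2-\alpha$.

**Influence Across a Layer**

Ding, Song and Sun$^{17}$ proved that, on any finite ferromagnetic graph and for arbitrary site-dependent fields $h$,

$$0\le\langle\sigma_x\sigma_y\rangle_h-\langle\sigma_x\rangle_h\langle\sigma_y\rangle_h\le\langle\sigma_x\sigma_y\rangle_{h=0}.\tag{7}$$

(The lower bound is the FKG inequality.)

Let a layer of thickness $w$ and diameter at most $n$ separate two regions, whose configurations are $\eta$ and $\zeta$. Let $Z(\eta,\zeta)$ be the partition function of the layer, with any other boundary spins held fixed, and put

$$\Gamma=\max\ \ln\frac{Z(\eta,\zeta)Z(\eta',\zeta')}{Z(\eta,\zeta')Z(\eta',\zeta)} .\tag{8}$$

The law of $\zeta$ given $\eta$ then differs from its unconditional law by a factor between $e^{-\Gamma}$ and $e^{\Gamma}$.

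Interpolate linearly between the fields exerted by $\eta$ and $\eta'$, and between those exerted by $\zeta$ and $\zeta'$. The logarithm in Eq. (8) becomes a double integral of truncated correlations across the layer. Equations (4) and (7), with Griffiths' inequality, give

$$\Gamma\le Cn^{2d}\exp(-c\,\epsilon^\nu w).\tag{9}$$

**The Square Lattice**

For $d=2$ the exact solution$^{18}$ gives Eq. (4) with $\nu=1$, and Eq. (5) with every $\alpha\in(0,1)$. Let $\tau_{\rm rel}(\epsilon)$ be the supremum of the inverse spectral gap over rectangles and boundary conditions. Define $z_*$ as the infimum of those $z\ge2$ for which $\tau_{\rm rel}=O(\epsilon^{-z})$.

We now show that $z_*$ is finite, and that Eq. (6) holds for every $z>z_*$. The argument adapts the standard block recursion$^{19}$ and the use of crossing probabilities by Lubetzky and Sly$^{20}$.

Consider a strip of length at most $n$ and width $w$. By the FKG inequality, $\ln Z$ is supermodular. Write $4J$ for the logarithm in Eq. (8) when $\eta,\zeta$ are all plus and $\eta',\zeta'$ are all minus. Comparing each configuration with the all-plus one splits the general logarithm into four terms. Each lies in $[0,4J]$, and two enter with each sign, so $\Gamma\le8J$.

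Now merge each of the two sides into a single spin. Then $J$ is the effective coupling of these two spins. Apply to them fields that cancel their effective fields. Equation (7) bounds $\tanh J$ by their zero-field correlation, which is the probability of a random-cluster connection across the strip.

This probability is largest at $\beta_c$ with a wired boundary. There, the crossing probabilities of rectangles of bounded aspect ratio stay away from 0 and 1, uniformly in size and boundary condition$^{21}$. Gluing dual crossings along the strip gives $1-\tanh J\ge e^{-C(1+n/w)}$. Thus

$$\Gamma\le C(1+n/w)\qquad\text{for all }\beta\le\beta_c .\tag{10}$$

Take a rectangle with longer side $n$, and a strip that cuts across that side. Let block 1 consist of the strip and the part on one side of it, and block 2 of the strip and the part on the other side. With subscripts denoting conditioning on the exterior of a block,

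$$\mathrm{Var}\,g\le e^{\Gamma}\langle\mathrm{Var}_1g+\mathrm{Var}_2g\rangle,\qquad 
\mathrm{Ent}\,g^2\le\langle\mathrm{Ent}_1g^2+\mathrm{Ent}_2g^2\rangle+\Gamma\langle g^2\rangle .\tag{11}$$

The first inequality holds because the maximal correlation between the two exteriors is at most $1-e^{-\Gamma}$. For the second, the chain rule splits $\mathrm{Ent}\,g^2$ into $\langle\mathrm{Ent}_1g^2\rangle$ and the entropy of the marginal on the exterior of block 1. That exterior lies inside block 2. By data processing, its entropy is at most $\langle\mathrm{Ent}_2g^2\rangle+\Gamma\langle g^2\rangle$.

For $n\ge6k$, average Eq. (11) over $k$ disjoint strips of width of order $n/k$ in the middle third of the rectangle. The averaged Dirichlet forms of the blocks add up to at most $(1+1/k)\mathcal E$. One step of the recursion therefore multiplies the inverse gap by at most $e^\Gamma(1+1/k)$.

For $n\le\epsilon^{-3}$ take $k=1$. By Eq. (10), these $O(\ln(1/\epsilon))$ steps cost a power of $1/\epsilon$. For larger $n$ take $k=\lfloor n^{1/3}\rfloor$. By Eq. (9), the product of the remaining factors is bounded. Hence $z_*<\infty$.

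For the entropy, hold $k$ fixed and of the order of the logarithm of the initial side, so that $\Gamma\le Ck$. Rothaus' inequality$^{22}$ states that
$$\mathrm{Ent}\,g^2\le\mathrm{Ent}\,(g-\langle g\rangle)^2+2\,\mathrm{Var}\,g .$$
Each step thus multiplies the logarithmic Sobolev constant by $1+1/k$ and adds at most $Ck\tau_{\rm rel}$ to it. After $O(k)$ steps the sides are shorter than $6k$. At that size $\mathrm{Ent}\,g^2\le Ck^2\langle g^2\rangle$, and Rothaus' inequality bounds the constant by $Ck^2\tau_{\rm rel}$. The total is at most $Ck^2\tau_{\rm rel}$, which proves Eq. (6).

## 3. FREE ENERGY LEFT BEHIND BY THE QUENCH

We return to general $d$ and assume Eqs. (4)–(6). This section shows that a region of the system holds little excess free energy, whatever happens around it, and that large fluctuations of this excess are exponentially rare.

**Scales of the Quench**

The history $X_t$ starts from independent, symmetrically distributed spins at $t=-\tau_Q$, and evolves with $\beta(t)=\beta_c(1+t/\tau_Q)$. Put $\epsilon=|t|/\tau_Q$. Define the memory time $\theta$, the scale $f$ of the excess free energy density, and the excess $K$ in one diffusion volume by

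$$\theta=\begin{cases}\epsilon^{-\nu z},&t\le-\hat t,\\ \max(\hat t,t),&t\ge-\hat t,\end{cases}\qquad 
f=\Big(\frac\theta{\tau_Q}\Big)^2\max\Big(\epsilon,\frac\theta{\tau_Q}\Big)^{-\alpha},\qquad K=f\,\theta^{d/2}.\tag{12}$$

All three are nondecreasing in $t$, and $K(-\hat t)\ge1$. For $t\ge-\hat t$ set

$$L_-=f^{-1/d},\qquad L_+=K\sqrt\theta=\theta^{(d+1)/2}(\theta/\tau_Q)^{2-\alpha}.\tag{13}$$

When $|t|\le\hat t$ and $2-\alpha=d\nu$, these are the two lengths in Eq. (2).

A quantity will be called *negligible* if it decays faster than every power of $\tau_Q$. Fix $\delta>0$ and $0<\kappa\le1/(1+\nu z)$. We shall prove the following for large $\tau_Q$, uniformly for $-\hat t\le t\le\tau_Q^{1-\kappa}$.

**(A)** *Let $1\le b\le L_-$. Compare the law of the spins in $B_b$, given the surrounding layer, with the critical Gibbs distribution that has this layer as its boundary condition. The mean relative entropy is at most $\tau_Q^{\delta}(b/L_-)^d$.*

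**(B)** *Outside an event of negligible probability, $X_t(x)$ equals a function of the noise within distance $\tau_Q^\delta L_+$ of $x$.*

To absorb constants and logarithms we use $\ell=\tau_Q^{\delta'}$, with $\delta'>0$ sufficiently small. Let $t_1<-\hat t$ solve $K(t_1)=\ell^{-3d-8}$. For a fixed $t\in[t_1,\tau_Q^{1-\kappa}]$ put

$$S=\ell^3\theta,\quad N=\lceil\ell^3\sqrt\theta\rceil,\quad m=\lceil\sqrt{\ell\theta}\rceil,\quad M=\ell+\ell^{3d+9}K,\quad u=\beta_c\ell S/\tau_Q .\tag{14}$$

Both $u$ and $|t|/\tau_Q$ tend to zero. The running time $s$ will lie in $[t-2S,t]$.

Call $s$ *early* if $s\le\min(t,-\hat t)$. Every $s\le t-S$ is early. At early times the constant in Eq. (6) is at most $\ell\theta$ for all cubes inside $B_{5N}$. Also, by Eq. (9), $\Gamma$ is negligible for a shell of thickness $m-1$.

The reference state $\pi_s$ is the Gibbs state at $\beta(t-2S)<\beta_c$, reweighted so that the bonds inside $B_{5N}$ have coupling $\beta(s)$. Let $W$ be the sum of $\sigma_x\sigma_y$ over those bonds, minus its mean in $\pi_s$. The marginal on a set $\Lambda$ obeys $\partial_s\ln\pi_\Lambda=\dot\beta\,W_\Lambda$, where $W_\Lambda=\pi_s(W|\sigma_\Lambda)$.

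If $\pi_s$ is tilted by $e^{aW}$ with $|a|\le u$, all couplings stay within $2u$ of $\beta(t)$. By Griffiths' inequality, every bond expectation then lies between $e(\beta(t)-2u)$ and $e(\beta(t)+2u)$. Integrating over $a$ and using Eq. (5), we find

$$\Psi\equiv\max_{s,\,|a|\le u}\ln\pi_s(e^{aW})\le CN^d\ell^8f\le C\ell^{3d+8}K .\tag{15}$$

In particular $\Psi+3\le M$. By Jensen's inequality, the same bound holds with $W_\Lambda$ in place of $W$.

**Flux Through a Surface**

Let $F(\Lambda)\ge0$ be a function of finite sets that increases under inclusion. Write $V_x$ for the site $x$ together with its neighbors. A site $x\in\Lambda$ is *interior* if $V_x\subset\Lambda$, and is a *surface* site otherwise. Define

$$I_x(\Lambda)=\min\{F(\Lambda)-F(\Lambda\setminus x),\ F(\Lambda\cup V_x)-F(\Lambda)\}.$$

To control the sum of these increments we roughen the surface of a cube. Choose $p$ uniformly in $[1/2,1]$. Let $\Lambda_n$ consist of $B_n$ and of the sites of $B_{n+1}\setminus B_n$, each taken independently with probability $p$. Then

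$$\mathbb E\sum_{x\ \rm surface}I_x(\Lambda_n)\le C\,[F(B_{n+1})-F(B_n)].\tag{16}$$

To see this, fix $p$, and for $y$ in the outer layer let $P_y=\mathbb E_p[F(\Lambda_n\cup y)-F(\Lambda_n\setminus y)]$. An outer site $y$ contributes at most $P_y$. For $x\in B_n$, add its outer neighbors one at a time. The increment from adding $y$ has mean at most $2^dP_y$, because the previously added sites are all present with probability at least $2^{-d}$. Each $y$ has at most one neighbor in $B_n$. Since $\sum_yP_y=\partial_p\mathbb E_pF(\Lambda_n)$, integration over $p$ gives Eq. (16).

Now let $F$ depend on time. Suppose that, for each $A\ge2$, the flips at $x\in\Lambda$ contribute to $dF(\Lambda)/ds$ at most

$$-c\,D_x(\Lambda)\quad\text{(interior)},\qquad C\,[A\,D_x(\Lambda)+I_x(\Lambda)/A]\quad\text{(surface)},\tag{17}$$

where the dissipation $D_x(\Lambda)\ge0$ increases with $\Lambda$. Put $D_n=\sum_{x\in B_{n-1}}D_x(B_n)$. The total contribution of the flips to $d\,\mathbb EF(\Lambda_n)/ds$ is then at most

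$$-cD_n+CA\,(D_{n+2}-D_n)+(C/A)\,[F(B_{n+1})-F(B_n)].$$

We average this over $n_0\le n\le n_0+N$ with the weights $w_n=(1-e^{-1/\rho})e^{-(n-n_0)/\rho}$, and write $\bar F=\sum w_n\mathbb EF(\Lambda_n)$ and $\bar D=\sum w_nD_n$. Every nonnegative increasing sequence satisfies

$$\sum_nw_na_{n+k}\le e^{k/\rho}\Big(\sum_nw_na_n+e^{-N/\rho}a_{n_0+N+k}\Big).\tag{18}$$

Choose $A=c'\rho$, with a small constant $c'\le1/40$. For $\rho\ge\rho_0\equiv2/c'$, the flips contribute to $d\bar F/ds$ at most

$$-c\bar D+C\rho^{-2}\bar F+C\rho\,e^{-N/\rho}\,[F(B_{n_0+N+1})+D_{n_0+N+2}].\tag{19}$$

The factor $\rho^{-2}$ expresses diffusive transport. We shall use Eq. (19) twice.

**A Local Bound on the Free Energy**

Consider the dynamics in any finite box containing $B_{5N}$, with any fixed boundary spins and any initial state at $-\tau_Q$. Let $\mu_s$ be its law. We shall prove that the density $\phi$ of $\mu_s$ with respect to $\pi_s$ on $B_{3N}$ satisfies

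$$\pi_s(\phi^4)\le e^{3M}\qquad\text{for }t-S\le s\le t.\tag{20}$$

By the usual duality between entropy and moments, it is enough to estimate the entropy of biased histories. Fix $s_*\in[t-S,t]$, and reweight the histories by a positive function of the spins in $B_{3N}$ at time $s_*$. The result is a Markov process (a Doob transform), with laws $\tilde\mu_s$ and rates $\tilde c_x$.

Let $\mathcal H$ be the relative entropy of $\tilde\mu_{s_*}$ with respect to $\mu_{s_*}$ on $B_{3N}$. It is also the relative entropy of the two path measures. Therefore

$$\int_{t-2S}^{s_*}\sum_xk_x\,ds\le\mathcal H,\qquad k_x\equiv\tilde\mu_s\big[\tilde c_x\ln(\tilde c_x/c_x)-\tilde c_x+c_x\big]\ge0.\tag{21}$$

Take for $F(\Lambda)$ the relative entropy $H(\Lambda)$ of $\tilde\mu_s$ with respect to $\pi_s$ on $\Lambda$. Let $r_x$ be the factor by which the density $\tilde\mu_\Lambda/\pi_\Lambda$ changes when $\sigma_x$ is flipped. Then

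$$\frac{dH(\Lambda)}{ds}=\sum_{x\in\Lambda}\tilde\mu(\tilde c_x\ln r_x)-\dot\beta\,\tilde\mu(W_\Lambda).\tag{22}$$

By the entropy inequality and Eq. (15), the last term is at most $(H(\Lambda)+\Psi)/(\ell S)$. For $0<\lambda<1$, Young's inequality gives

$$\tilde\mu(\tilde c_x\ln r_x)\le k_x/\lambda+G_x,\qquad G_x=\lambda^{-1}\tilde\mu\big[c_x(r_x^\lambda-1)\big].$$

We check that $G_x$ satisfies Eq. (17). Group the configurations on $\Lambda$ into pairs $\eta,\eta'$ that differ only at $x$, ordered so that $r=r_x(\eta)\ge1$. Let $a=\tilde\mu(c_x;\sigma_\Lambda=\eta)$ and $a'=\tilde\mu(c_x;\sigma_\Lambda=\eta')$. The pair contributes to $G_x$ the amount

$$\lambda^{-1}(r^\lambda-1)(a-a'r^{-\lambda}).\tag{23}$$

Define $D_x(\Lambda)=\sum_{\rm pairs}(\sqrt a-\sqrt{a'})^2$. It increases with $\Lambda$ by the Schwarz inequality.

At an interior site take $\lambda=9/10$. Detailed balance gives $a'=ra$. Expression (23) is then $-a(r^\lambda-1)(r^{1-\lambda}-1)/\lambda$, which is at most $-c(\sqrt a-\sqrt{a'})^2$.

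At a surface site take $\lambda=1/A\le1/2$. The rates and the single-flip ratios of $\pi_\Lambda$ are bounded above and below, so $a'\ge c_1ra$ for a constant $c_1>0$. Pairs with $r\ge c_1^{-2}$ therefore make a nonpositive contribution. For the others, expression (23) is at most $C|a-a'|\ln r+C\lambda a'\ln^2r$. Hence

$$G_x\le A\,D_x+\frac CA\,T,\qquad T=\sum_{{\rm pairs}:\ r<c_1^{-2}}(a+a')\ln^2r .$$

There are two ways to estimate $T$. First, $\ln r$ is the difference between the log-odds of $\sigma_x$, given the rest of $\Lambda$, in $\tilde\mu$ and in $\pi$. Both log-odds are bounded on these pairs, so Pinsker's inequality gives $T\le C[H(\Lambda)-H(\Lambda\setminus x)]$.

Second, detailed balance for $\pi$ implies

$$r=\frac{a'}a\cdot\frac{\tilde\mu(c_x|\eta)}{\pi(c_x|\eta)}\cdot\frac{\pi(c_x|\eta')}{\tilde\mu(c_x|\eta')}.$$

The first factor contributes at most $CD_x$ to $T$. The other two contribute at most $C[H(\Lambda\cup V_x)-H(\Lambda)]$, by Pinsker's inequality for the conditional laws on $V_x\setminus\Lambda$. Together these estimates give $T\le C(I_x+D_x)$, and Eq. (17) follows.

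Apply Eq. (19) with $n_0=3N$ and $\rho=\sqrt{\ell S}$. Its last term is negligible, because $N/\rho\ge\ell$ while $H$ and $D_n$ are at most $CN^d$. A given site lies on the surface for at most two values of $n$. The total coefficient of $k_x$ is thus at most $10/9+2A/\rho\le6/5$, and

$$\frac{d\bar H}{ds}\le-c\bar D+\frac{C\bar H+\Psi}{\ell S}+\frac65\sum_xk_x+\text{negligible}.\tag{24}$$

At early times, Eq. (6) bounds the mean conditional relative entropy in $B_{n+m}$, given its surrounding layer, by $\ell\theta D_{n+m+1}$. Data processing and the smallness of $\Gamma$ then give $H(B_{n+1})\le\ell\theta D_{n+m+1}+1$. By Eq. (18),
$$\bar H\le2+2\ell\theta\bar D .$$

During $[t-2S,t-S]$, the quantity $\bar H-2$ is therefore damped at the rate $c/(\ell\theta)$. Its initial value, at most $CN^d$, is multiplied by $e^{-c\ell^2}$. Afterwards we simply drop $-c\bar D$. The growth term in Eq. (24) supplies a factor $e^{C/\ell}$ in all, and $\sum w_n=1-o(1)$. Using Eq. (21), we obtain at time $s_*$

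$$H(B_{3N})\le\tfrac43\,\mathcal H+M.\tag{25}$$

Finally, choose $\phi^3$ as the reweighting function. With $Y=\tilde\mu(\ln\phi)$ we have $H(B_{3N})=4Y-\ln\pi(\phi^4)$ and $\mathcal H=3Y-\ln\pi(\phi^4)$. The terms in $Y$ cancel in Eq. (25), which leaves Eq. (20).

**The Smallest Domains**

Without reweighting, Eq. (25) gives $H(B_{3N})\le M$ at time $t$. This bound passes to the infinite lattice.

For $t\ge-\hat t$ we have $|\beta(t)-\beta_c|\le u$. Change the coupling of the reference state inside $B_{5N}$ to $\beta_c$. By Jensen's inequality, the entropy inequality and Eq. (15), the relative entropy becomes at most $2H+2\Psi\le4M$.

Since $b\le L_-\le\sqrt\theta$, the cube $B_{3N}$ contains at least $c(N/b)^d$ disjoint translates of $B_{b+1}$. In the reference state, their central cubes are independent given all the other spins. By the chain rule and convexity, their conditional relative entropies add up to at most $4M$. By translation invariance they are equal, so each is at most $CM(b/N)^d\le C\ell^9fb^d$. This proves (A).

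## 4. A HORIZON SET BY DISSIPATION

We now use Eq. (20) to limit the speed at which one region can influence another, and deduce the density of domain walls.

**Two Histories with the Same Noise**

Let $X^+\ge X^-$ evolve with the same noise in a finite box containing $B_{5N}$. Their initial and boundary spins are all plus and all minus, respectively. Let $\mathcal A$ be an event determined by time $s_0\in[t-S,t]$. For $s\ge s_0$ consider the signed measure

$$\gamma_s=P(X_s^+\in\cdot\,,\ \mathcal A)-P(X_s^-\in\cdot\,,\ \mathcal A).$$

Let $g_\Lambda$ be its density with respect to $\pi_s$ on $\Lambda\subset B_{3N}$. This time we take $F(\Lambda)$ to be $Q(\Lambda)=\pi_s(g_\Lambda^2)$. Equation (20) gives $\pi_s(g_\Lambda^4)\le16e^{3M}$, and hence $Q\le4e^{3M/2}$. Differentiation yields

$$\frac{dQ(\Lambda)}{ds}=-2\sum_{x\in\Lambda}\langle q_xg_{\Lambda\cup V_x},\,q_xg_\Lambda\rangle-\dot\beta\,\pi_s(g_\Lambda^2W).\tag{26}$$

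Put $D_x(\Lambda)=\|q_xg_{\Lambda\cup V_x}\|^2$. It increases with $\Lambda$, because $q_x$ commutes with conditioning on any set that contains $V_x$. An interior site contributes $-2D_x$. At a surface site we can write $q_xg_\Lambda$ in two ways:

$$q_xg_\Lambda=q_x(g_\Lambda-g_{\Lambda\setminus x})=q_xg_{\Lambda\cup V_x}-q_x(g_{\Lambda\cup V_x}-g_\Lambda).$$

The squared norms of the two differences are the two increments in $I_x$. The contribution is therefore at most $2\sqrt{D_xI_x}$, and Eq. (17) holds again.

For the last term of Eq. (26), the entropy inequality and Jensen's inequality give

$$-u\,\pi(g^2W)\le\mathrm{Ent}(g^2)+\Psi Q\le Q\ln\frac{16e^{3M}}{Q^2}+\Psi Q .$$

Since $Q\ln(1/Q)\le\ell MQ+e^{-\ell M}$, that term is at most $3MQ/S+e^{-\ell M}$.

Apply Eq. (19) with $n_0=N$ and $\rho=N/(\ell M)$. Provided that $\rho\ge\rho_0$, we find

$$\frac{d\bar Q}{ds}\le-c\bar D+C\Big(\frac1{\rho^2}+\frac MS\Big)\bar Q+e^{-\ell M/2}.\tag{27}$$

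Because the two histories are ordered, $\bar Q$ controls their disagreement:

$$P\big(X_t^+(0)\ne X_t^-(0),\ \mathcal A\big)=\tfrac12\gamma_t(\sigma_0)\le\sqrt{\bar Q(t)} .\tag{28}$$

**Spreading and Forgetting**

The first consequence is that disagreement spreads slowly. Put $\Delta=\ell^4\theta/M\le S$, and let $t-s_0\le\Delta$. Let $\mathcal A$ be the event that the histories agree on $B_{3N}$ at time $s_0$. Then $\bar Q(s_0)=0$. Since $\Delta/\rho^2\le M$, Eq. (27) gives $\bar Q(t)\le S\,e^{CM-\ell M/2}$, which is negligible.

Thus, outside a negligible event, *a disagreement at time $t$ requires a disagreement within distance $3N$ at time $s_0$.*

This conclusion also holds when $\rho<\rho_0$. In that case $\Delta\le\rho_0N/\ell$. A disagreement can travel only along a chain of successive clock rings at neighboring sites. A chain of length $3N$ ending at the origin has probability at most $(C\Delta/N)^{3N}$, which is negligible.

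The second consequence is that, outside a negligible event, *there is no disagreement at the origin at time $t_1$.* Take $t=t_1$ and $s_0=t_1-S$, and let $\mathcal A$ be the sure event. Now $M=2\ell$, and all the times involved are early. The growth rate in Eq. (27) is at most $C/(\ell^2\theta)$.

To estimate the damping, put $g=g_{B_{n+m+1}}$ and $g'=g_{B_{n+1}}$. Let $\Pi$ be the conditional expectation given the exterior of $B_{n+m}$. Then

$$\|g'\|^2=\langle g',g-\Pi g\rangle+\langle\Pi g',g\rangle .$$

Equation (6) gives $\|g-\Pi g\|^2\le\ell\theta D_{n+m+1}$. Since $\pi(g')=0$ and $\Gamma$ is negligible, $\|\Pi g'\|\le o(1)\|g'\|$. Therefore

$$Q(B_{n+1})\le2\ell\theta D_{n+m+1}+o(1)\,Q(B_{n+m+1}).$$

As $m+1\le\rho$, Eq. (18) yields $\bar Q\le C\ell\theta\bar D+e^{-\ell M/2}$. The damping rate $c/(\ell\theta)$ thus exceeds the growth rate, and

$$\bar Q(t_1)\le4e^{3\ell-c\ell^2}+2Se^{-\ell^2},$$

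which is negligible.

**Density of Domain Walls**

Fix $t\ge-\hat t$, and trace a disagreement at the origin backwards in time. Step from each time $s$ to $\max(s-\Delta(s),t_1)$. Each step moves the disagreement by at most $3N(s)$. Since $M\le2\ell^{3d+9}K$ for $s\ge t_1$, the corresponding speed is

$$3N/\Delta\le\ell^C\,v(s),\qquad v=K/\sqrt\theta .$$

The steps that begin in $[-\hat t,t]$ last at most $C\ell^3\theta(t)$ in total. Because $v$ is nondecreasing, they cover a distance of at most $\ell^C\theta(t)v(t)=\ell^CL_+$.

Before $-\hat t$ we have
$$v(s)=v(-\hat t)\,(\hat t/|s|)^{\omega},\qquad\omega=\alpha+(d+3)\nu z/2>2 .$$
The steps that begin with $2^j\hat t\le|s|<2^{j+1}\hat t$ last at most $C\ell^32^j\hat t$ in total. The sum over $j$ converges, and these steps also cover at most $\ell^CL_+$. The last step, which may be incomplete, adds at most $3N(t)\le\ell^CL_+$.

Let $X^\pm$ evolve in $B_R$, where $R$ exceeds the total distance by $5N(t)$. For small $\delta'$ we may take $R=\lfloor\tau_Q^\delta L_+\rfloor$. The preceding estimates apply around every site reached in the tracing. There are only polynomially many sites and steps, so a union bound shows that $X_t^+(0)=X_t^-(0)$ outside a negligible event.

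The history on the infinite lattice satisfies $X^-\le X\le X^+$, and $X^+$ uses only the noise in $B_R$. This proves (B).

To count walls, tile the lattice with cubes of any odd side up to $2R+1$. Label each cube by the sign of its magnetization. Along a lattice axis, pick two cubes whose centers are between $4R+1$ and $6R+2$ apart. By (B) their labels are independent up to a negligible error. By spin-flip symmetry they differ with probability $1/2-o(1)$.

The mean number $n_W$ of sign changes per unit length along a row of cubes therefore obeys

$$n_W(t)\ \ge\ \frac1{13R}\ \ge\ \frac{\tau_Q^{-\delta}}{13\,L_+(t)} .\tag{29}$$

The bound holds for every size of the cubes up to $2R+1$. The walls that it counts therefore cannot be removed by averaging over small thermal fluctuations.

**Quench on the Square Lattice**

In two dimensions both sides of Eq. (2) can be expressed through a single observable. Define

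$$\mathcal G(x)=\mathbb E[X_t(0)X_t(x)],\qquad\xi(t)^2=\frac{\sum_x|x|^2\mathcal G(x)}{\sum_x\mathcal G(x)}.\tag{30}$$

Given the clocks, the spins have mean zero and are increasing functions of independent variables. Harris' inequality therefore gives $\mathcal G\ge0$.

By (B), $\mathcal G(x)$ is negligible for $|x|>2R$. By the estimate on chains of clock rings, it decays exponentially for $|x|>C\tau_Q$. Since $\mathcal G(0)=1$, it follows that $\xi(t)\le3R$.

For the lower bound let $m_b=b^{-15/8}\sum_{x\in B_b}\sigma_x$. We use three standard estimates at $\beta_c$, which follow from Refs. 18 and 21. For $x,y\in B_b$:

- the correlation in the plane is at most $C(1+|x-y|)^{-1/4}$;
- the correlation in $B_{2b}$ with a free boundary is at least $cb^{-1/4}$;
- the magnetization in $B_{4b}$ with a plus boundary is at most $Cb^{-1/8}$.

Consider the critical Gibbs distribution in $B_{4b}$ with arbitrary boundary spins. The first and third estimates, with Eq. (7), give $\ln\langle e^{hm_b}\rangle\le C(|h|+h^2)$ for all real $h$. Hence $\langle e^{cm_b^2}\rangle\le C$.

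The associated random-cluster measure is the wired one conditioned on a decreasing event. With probability at least $c$, it therefore has a dual circuit around $B_{2b}$. Inside the outermost such circuit the boundary is free, so the second estimate gives $\langle m_b^2\rangle\ge c$. By the Paley–Zygmund inequality, $m_b^2\ge c$ with probability at least $c$.

For $b\le b_0\equiv\lfloor\tau_Q^{-\delta}L_-\rfloor$, the relative entropy in (A) for the cube $B_{4b}$ tends to zero. The entropy inequality and Pinsker's inequality then give $c\le\mathbb E\,m_b^2\le C$ in the quenched state. Since $\mathcal G\ge0$,

$$\sum_x\mathcal G(x)\ge cb_0^{7/4},\qquad\sum_{|x|\le b}\mathcal G(x)\le Cb^{7/4}\quad(2b\le b_0).$$

At least half of the first sum must come from $|x|>cb_0$, so $\xi(t)\ge cb_0$.

Let $\alpha$, $\delta$ and $z-z_*$ tend to zero. We conclude that on the square lattice, with no unproved assumption,

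$$\tau_Q^{\frac1{1+z_*}-o(1)}\ \le\ \xi(t)\ \le\ \tau_Q^{\frac{1}{1+z_*}\left[1+\frac32(z_*-2)\right]+o(1)}\qquad\text{for }|t|\le\tau_Q^{z_*/(1+z_*)}.\tag{31}$$

## 5. IMPLICATIONS FOR THE FREEZE-OUT SCENARIO

To see how much these bounds say, insert the published estimates of the exponents. These are $z=2.1667(5)$ in two dimensions$^{23}$, and $z=2.0245(15)$ with $\nu\simeq0.630$ in three$^{24}$. They are numerical values, and their use presumes, as usual, that the different definitions of the equilibrium relaxation time share one exponent.

The table lists the resulting powers of $\tau_Q$. Its last column corresponds to a signal that travels at the microscopic speed for a time $\hat t$. Its last row uses the mean-field exponents expected in four dimensions.

| $d$ | Lower bound, equal to Eq. (1) | Upper bound | Causal horizon |
|---|---|---|---|
| 2 | 0.316 | 0.395 | 0.684 |
| 3 | 0.277 | 0.290 | 0.561 |
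| 4 | 1/4 | 1/4 | 1/2 |

The nearest-neighbor model has no small parameter, so its Ginzburg length is a few lattice spacings for every $\tau_Q$. The lower bound rules out this length as the scale of the frozen correlations, as Ref. 3 anticipated. With the quoted exponents, it also excludes the Landau-Ginzburg power $1/4$ in two and three dimensions.

The argument never assumes that the order parameter stops evolving between $-\hat t$ and $\hat t$. It allows for the critical coarsening emphasized in Ref. 8. Under hyperscaling, such coarsening can enlarge the domains by at most the factor $(\hat t/\hat\xi^2)^{(d+1)/2}\tau_Q^{o(1)}$. Equation (29) remains valid after $\hat t$, in the ordered phase, although it should not be expected to give the late coarsening law.

Three questions are left open. In three dimensions the equilibrium bounds (4)–(6) are assumptions. For $z>2$, closing the gap in Eq. (2) by this method would require a subdiffusive version of Eq. (19). Finally, Eq. (28) relies on the ordering of a scalar order parameter, so the extension from walls to vortex lines and cosmic strings needs a further idea.

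## 6. REFERENCES

1. T. W. B. Kibble, Topology of cosmic domains and strings, *J. Phys. A* 9:1387 (1976).
2. W. H. Zurek, Cosmological experiments in superfluid helium? *Nature* 317:505 (1985).
3. W. H. Zurek, Cosmological experiments in superfluids and superconductors, Los Alamos preprint LAUR 95-170 (1995).
4. G. D. Lythe, Domain formation in transitions with noise and a time-dependent bifurcation parameter, *Phys. Rev. E* 53:R4271 (1996).
5. J. Dziarmaga, Dynamics of a quantum phase transition: Exact solution of the quantum Ising model, *Phys. Rev. Lett.* 95:245701 (2005).
6. P. L. Krapivsky, Slow cooling of an Ising ferromagnet, *J. Stat. Mech.* P02014 (2010).
7. J. J. Mayo, Z. Fan, G.-W. Chern, and A. del Campo, Distribution of kinks in an Ising ferromagnet after annealing and the generalized Kibble-Zurek mechanism, arXiv:2105.09138.
8. G. Biroli, L. F. Cugliandolo, and A. Sicilia, Kibble-Zurek mechanism and infinitely slow annealing through critical points, arXiv:1001.0693.
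9. A. Chandran, A. Erez, S. S. Gubser, and S. L. Sondhi, The Kibble-Zurek problem: Universality and the scaling limit, arXiv:1202.5277.
10. D. Sadhukhan *et al.*, Sonic horizons and causality in phase transition dynamics, *Phys. Rev. B* 101:144429 (2020).
11. R. A. Holley and D. W. Stroock, In one and two dimensions, every stationary measure for a stochastic Ising model is a Gibbs state, *Commun. Math. Phys.* 55:37 (1977).
12. J. Fritz, On the diffusive nature of entropy flow in infinite systems, *Commun. Math. Phys.* 133:331 (1990).
13. M. P. Gaffney, *Commun. Pure Appl. Math.* 12:1 (1959); E. B. Davies, *J. Anal. Math.* 58:99 (1992).
14. R. Holley and D. Stroock, Simulated annealing via Sobolev inequalities, *Commun. Math. Phys.* 115:553 (1988).
15. D. Gosset and Y. Huang, Correlation length versus gap in frustration-free systems, *Phys. Rev. Lett.* 116:097202 (2016).
16. R. Masaoka, T. Soejima, and H. Watanabe, Rigorous lower bound of the dynamical critical exponent of the Ising model, arXiv:2502.09908.
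17. J. Ding, J. Song, and R. Sun, A new correlation inequality for Ising models with external fields, *Probab. Theory Relat. Fields* 186:477 (2023), Corollary 1.3.
18. B. M. McCoy and T. T. Wu, *The Two-Dimensional Ising Model* (Harvard Univ. Press, Cambridge, 1973).
19. F. Martinelli, Lectures on Glauber dynamics for discrete spin models, in *Lecture Notes in Mathematics* 1717 (Springer, Berlin, 1999); F. Cesi, *Probab. Theory Relat. Fields* 120:569 (2001).
20. E. Lubetzky and A. Sly, Critical Ising on the square lattice mixes in polynomial time, *Commun. Math. Phys.* 313:815 (2012).
21. H. Duminil-Copin, C. Hongler, and P. Nolin, Connection probabilities and RSW-type bounds for the FK Ising model, arXiv:0912.4253.
22. O. S. Rothaus, Analytic inequalities, isoperimetric inequalities and logarithmic Sobolev inequalities, *J. Funct. Anal.* 64:296 (1985).
23. M. P. Nightingale and H. W. J. Blöte, *Phys. Rev. B* 62:1089 (2000).
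24. M. Hasenbusch, *Phys. Rev. E* 101:022126 (2020); *Phys. Rev. B* 82:174433 (2010).
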